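\documentclass{amsart}
\usepackage{hyperref,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\bt}{\bar{\theta}}

\title[Kneading invariants and hidden Markov bandits]{Kneading invariants and the threshold conjecture for hidden Markov bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Restless bandit, hidden Markov chain, threshold policy, Whittle index, kneading invariant}
\subjclass{90C40, 37E05, 37B10, 60G40}

\begin{document}

\begin{abstract}
A hidden Markov bandit is a two-state Markov chain that emits a noisy binary signal each time it is played.
Meshram, Manjunath and Gopalan (2018) conjectured that a threshold policy is always optimal for such a bandit, and they expected it to be indexable in the sense of Whittle.
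We disprove both statements.
For negatively correlated chains and weak signals, the optimal action can change arbitrarily often, both as a function of the belief and as a function of the subsidy.
In contrast, negatively correlated bandits with one-sided errors have optimal thresholds and are indexable for every discount factor, which removes the restrictions of Liu, Weber and Zhang (2024) in this case.
Our main tool is a version, for random interval maps, of a kneading identity used by Lu, Steiner and Zou for double base expansions.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{hidden Markov bandit} is an unobserved Markov chain on $\{0,1\}$ that moves from state~$s$ to state~$1$ with probability~$p_s$.
At each time, one may \emph{play} or \emph{rest}.
A play in state~$s$ is a success with probability~$\theta_s$, where $0 \le \theta_0 < \theta_1 < 1$, and resting gives no information.
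The \emph{belief} $x \in [0,1]$ is the conditional probability of state~$1$.
Thus a play succeeds with probability $\sigma(x) := \theta_0 + (\theta_1{-}\theta_0)x$, and a success or a failure changes the belief to
\[
\phi_1(x) := \frac{\theta_1 x}{\sigma(x)} \quad \mbox{or} \quad \phi_0(x) := \frac{(1-\theta_1)x}{1-\sigma(x)}
\]
respectively, with $\phi_1 := 1$ if $\theta_0 = 0$.
A step of the chain changes the belief~$x$ to
\[
Tx := p_0 + \rho x, \quad \mbox{where $\rho := p_1 - p_0$ is the \emph{correlation}}.
\]

Each success earns~$1$, each rest earns a \emph{subsidy}, and earnings are discounted by a factor $\beta \in (0,1)$.
Write the subsidy as $\sigma(\lambda)$, $\lambda \in \mathbb{R}$.
After an affine change of the rewards, a play earns $x - \lambda$ and a rest earns~$0$.
With
\[
Of(x) := \sigma(x) f(\phi_1(x)) + (1{-}\sigma(x)) f(\phi_0(x)),
\]
the optimal value $V_\lambda$ is the unique bounded solution of
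\begin{equation} \label{e:Bellman}
V_\lambda = \max\{R_\lambda, A_\lambda\}, \quad R_\lambda := \beta\, V_\lambda \circ T, \quad A_\lambda(x) := x - \lambda + OR_\lambda(x).
\end{equation}
The optimal action is given by the sign of $\Delta_\lambda := A_\lambda - R_\lambda$.
A \emph{threshold} $z \in [0,1]$ is \emph{optimal} for~$\lambda$ if $\Delta_\lambda \le 0$ on $[0,z)$ and $\Delta_\lambda \ge 0$ on $(z,1]$.
The bandit is \emph{indexable} if the set $\{x : \Delta_\lambda(x) \le 0\}$ increases with~$\lambda$.
This property, introduced by Whittle~\cite{Whi1988}, is what one needs to define his index policy for scheduling several bandits.

When a play reveals the state, optimal thresholds exist and the bandit is indexable; see Liu and Zhao~\cite{LiuZha2010}.
For noisy signals with $\theta_0 > 0$, Meshram, Manjunath and Gopalan \cite[Theorems~2 and~4]{MesManGop2018} obtained optimal thresholds when $-\frac13 \le \rho \le \frac15$, and indexability when moreover $\beta < \frac13$.
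On the basis of extensive computations, they conjectured that an optimal threshold exists for all parameters \cite[Conjecture~1]{MesManGop2018}, and they expressed the belief that indexability also holds in general \cite[Remark~4]{MesManGop2018}.
(They even allow the transition probabilities to depend on the action.)

The case $\theta_0 = 0$ of \emph{one-sided errors} models spectrum access with an imperfect sensor.
Here, Liu, Weber and Zhang~\cite{LiuWebZha2024} proved that thresholds are optimal under a bound on the discount factor, which reads $\beta|\rho| \le 1/(3{+}2\theta_1)$ for $\rho < 0$.
They obtained indexability under further conditions such as $\beta \le \frac12$.
Ni\~no-Mora~\cite{Nin2026} recently gave partial results and numerical evidence for $\theta_0 = 0$ and $\rho > 0$, together with a survey of the problem.

In this paper, we assume throughout that $\rho < 0$.
Our first result is that the threshold conjecture is false.

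\begin{theorem} \label{t:explicit}
Let $\theta_0 = 0.7$, $\theta_1 = 0.702$ and $\beta = 0.99999$.
If $\rho$ is equal or sufficiently close to~$-1$, then there is $\lambda \in (0,1)$ for which no threshold is optimal.
\end{theorem}

This behaviour is typical for weak signals.
Moreover, the conjecture cannot be repaired by allowing a bounded number of thresholds, and indexability fails too.

\begin{theorem} \label{t:many}
Let $\theta \in (0,1)$ with $1/\theta \notin \mathbb{Z}$, and $N \ge 2$.
There is $\varepsilon > 0$ such that the following holds whenever $\theta{-}\varepsilon < \theta_0 < \theta_1 < \theta{+}\varepsilon$, $\beta > 1{-}\varepsilon$, and $\rho$ is sufficiently close to~$-1$ (depending on $\theta_0,\theta_1,\beta$).
\begin{enumerate}[\upshape (i)]
\itemsep.5ex
\item \label{i:m1}
For some~$\lambda$, no threshold is optimal.
\item \label{i:m2}
If $\theta$ is irrational, then $x \mapsto \Delta_\lambda(x)$ changes sign at least $N$ times for some~$\lambda$.
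\item \label{i:m3}
If $\theta$ is irrational, then $\lambda \mapsto \Delta_\lambda(x)$ changes sign at least $N$ times for some~$x$.
In particular, the bandit is not indexable.
\end{enumerate}
\end{theorem}

In the opposite direction, we solve the problem for one-sided errors and all $\rho < 0$, and we show that counterexamples require a rather large value of $\beta|\rho|$.

\begin{theorem} \label{t:index}
Let $\rho < 0$, and assume that $\theta_0 = 0$ or $\beta|\rho| < \frac{\sqrt{5}-1}{2}$.
Then there is an increasing homeomorphism~$m$ of $[0,1]$, given by~\eqref{e:m} below, such that
\[
\operatorname{sign} \Delta_\lambda(x) = \operatorname{sign}\big(m(x) - \lambda\big) \quad \mbox{for all}\ x \in [0,1],\ \lambda \in \mathbb{R}.
\]
Hence every $\lambda$ has an optimal threshold, and the bandit is indexable, with Whittle index $\sigma \circ m$.
\end{theorem}

These theorems do not classify all parameters.
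For instance, we do not decide the case of symmetric errors, $\theta_0 + \theta_1 = 1$, when $\beta|\rho|$ is large.

Our method comes from the work of Lu, Steiner and Zou~\cite{LuSteZou2025} on the Hausdorff dimension of double base expansions.
They show that a weighted kneading invariant~$K$ and a series~$Q$ with nonnegative terms satisfy $Q(z_0,z_1) K(z_0,z_1) = z_1/(1{-}z_1)$, so that $K$ is positive as long as $Q$ converges.
This builds on \cite{MilThu1988,BarSteVin2014}; see also~\cite{BalRue1994} for kneading theory with weights.
We apply the same principle to the derivative of the value of a threshold policy, which is governed by a random interval map with one discontinuity.
Itineraries of threshold policies were used before by Dance and Silander~\cite{DanSil2019} for Kalman filters and, along with renewal decompositions, in~\cite{Nin2026}.

To define the random map, let $Y$ be a random variable with atoms of mass $1{-}\theta_1$ at~$0$ and $\theta_0$ at~$1$, and with density $\eta := \theta_1 - \theta_0$ on $(0,1)$.
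Let $\Psi(x)$ be the median of $\phi_0(x)$, $Y$ and $\phi_1(x)$.
Given $z \in (0,1)$, we iterate the map
\[
x \mapsto \begin{cases} Tx & \mbox{if}\ 0 < x \le z, \\ T\Psi(x) & \mbox{if}\ z < x < 1, \end{cases}
\]
with an independent copy of~$Y$ at each step.
Let $i_n(x) = 1$ if the $n$-th iterate of~$x$ is larger than~$z$, $i_n(x) = 0$ otherwise, and set
\[
G(x) := \E \sum_{n=0}^\infty i_n(x)\, (\beta\rho)^n.
\]
Define $G^+(z)$ like $G(z)$, except that $z$ is treated as a point of $(z,1)$ at time~$0$.
The \emph{kneading invariant} of the threshold~$z$ is $K := G^+(z) - G(z)$.
Theorems~\ref{t:explicit} and~\ref{t:index} both rest on the following result.

\begin{theorem} \label{t:kneading}
Let $\rho < 0$ and $z \in (0,1)$.
\begin{enumerate}[\upshape (i)]
\itemsep.5ex
\item \label{i:k1}
We have $K > 0$ and $G - G(z) = KQ$, where $Q$ is the convergent series of nondecreasing functions in~\eqref{e:Q}.
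In particular, $G$ is nondecreasing.
\item \label{i:k2}
Let $V$ be the primitive of~$G$ on $[0,1]$ with $V(z) = \beta V(Tz)$, and
\begin{equation} \label{e:m}
m(z) := z + \beta\, O(V \circ T)(z) - V(z).
\end{equation}
If the threshold~$z$ is optimal for~$\lambda$, then $V_\lambda = V$ and $\lambda = m(z)$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $\theta_0 = 0$, $\rho = -1$ and $\phi_0(z) \ge 1-z$.
Then $V$ vanishes on $[1{-}z,z]$, and $V(0) = \beta V(1) = \beta(1{-}m(z))/(1{-}\beta^2)$.
Therefore, \eqref{e:m} becomes $m(z) = z + \beta\theta_1 z V(0)$, that is,
\[
\frac{m(z)}{1-m(z)} = \frac{z}{1-z} \bigg(1 + \frac{\beta^2\theta_1}{1-\beta^2}\bigg).
\]
\end{example}

Section~\ref{s:value} contains the proofs of Theorems~\ref{t:kneading} and~\ref{t:explicit}.
Theorem~\ref{t:many} is proved in Section~\ref{s:weak} by a separate argument, which rescales the configuration found in Section~\ref{s:value}.
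Theorem~\ref{t:index} is proved in Section~\ref{s:index}.

\section{Calculating the value of a threshold policy} \label{s:value}
Throughout, we write $b := \beta|\rho| \in (0,1)$ and $\ell(x) := \log\frac{x}{1-x}$.
The \emph{length} of an interval $[x,y] \subset (0,1)$ is $\ell(y) - \ell(x)$.
In the coordinate~$\ell$, the maps $\phi_1$ and~$\phi_0$ are the translations by $u$ and~$-d$, where
\[
u := \log\frac{\theta_1}{\theta_0} \in (0,\infty], \qquad d := \log\frac{1-\theta_0}{1-\theta_1} \in (0,\infty).
\]
For a bounded Borel function $g$ on $(0,1)$, let $\tO g(x) := \E\, g(\Psi(x))$.

\begin{lemma} \label{l:derivative}
The decreasing map~$T$ and, almost surely, the nondecreasing map~$\Psi$ send $(0,1)$ into itself and do not increase lengths.
For Lipschitz functions~$f$, we have $(Of)' = \tO f'$ almost everywhere.
If $f$ is also convex, then this holds everywhere for the left derivatives.
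\end{lemma}

\begin{proof}
In the coordinate~$\ell$, the map $\Psi$ is the median of two translations and a constant.
(If $u = \infty$, then $Y < 1$ almost surely and $\Psi = \max\{\phi_0,Y\}$.)
We have $Tx = |\rho|(1{-}x) + (1{-}|\rho|)y$ for some fixed $y \in [0,1]$, thus $Tx\,(1{-}Tx) \ge |\rho|\,x(1{-}x)$ by concavity.
This means that $|(\ell \circ T)'| \le \ell'$.
Finally,
\[
(Of)' = \eta\, (f \circ \phi_1 - f \circ \phi_0) + \frac{\theta_0\theta_1}{\sigma}\, f' \circ \phi_1 + \frac{(1-\theta_0)(1-\theta_1)}{1-\sigma}\, f' \circ \phi_0,
\]
and the two fractions are the probabilities of $Y \ge \phi_1(x)$ and $Y \le \phi_0(x)$.
\end{proof}

In particular, $O$ preserves convexity and does not increase Lipschitz constants.
As the iteration of~\eqref{e:Bellman} converges uniformly, $V_\lambda$, $R_\lambda$ and $A_\lambda$ are convex and Lipschitz, and they are jointly continuous in $(x,\lambda,p_0,p_1)$.
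Moreover, $V_\lambda$ is nonnegative, nonincreasing in~$\lambda$, and zero for $\lambda \ge 1$.
By Jensen's inequality, $Of \ge f$ for convex~$f$.

Fix $z \in (0,1)$.
Conditioning on the first step gives
\begin{equation} \label{e:G}
G = F \ \ \mbox{on}\ (0,z], \qquad G = 1 + \tO F \ \ \mbox{on}\ (z,1), \qquad \mbox{where}\ F := -b\, G \circ T,
\end{equation}
and $K = 1 + \tO F(z) - F(z)$.
Define the linear operator
\[
\cL g(x) := \begin{cases} b\, \big(g(Tz) - g(Tx)\big) & \mbox{if}\ x \le z, \\ b\, \E\big(g(T\Psi(z)) - g(T\Psi(x))\big) & \mbox{if}\ x \ge z. \end{cases}
\]
It annihilates constants and preserves the class of nondecreasing functions.
Let
\begin{equation} \label{e:Q}
Q := \sum_{n=0}^\infty \cL^n 1_{(z,1)}.
\end{equation}
This series converges because the number of laps of the iterated random map grows subexponentially.

\begin{lemma} \label{l:laps}
For each bounded Borel function~$g$ and each $x \in (0,1)$, the sequence $\cL^n g(x)$ tends to~$0$ exponentially fast.
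\end{lemma}

\begin{proof}
Let $\Psi_1,\Psi_2,\dots$ be given by independent copies $Y_1,Y_2,\dots$ of~$Y$.
Start with a compact interval $J \subset (0,1)$.
At step~$n$, cut each current interval at~$z$ if $z$ lies in its interior.
Then apply $T$ to the pieces in $(0,z]$ and $T\Psi_n$ to the pieces in $[z,1)$, and discard the images that are reduced to a point.
Let $N_n(J)$ be the number of intervals after $n$ steps.
By induction on~$n$, the values of $\cL^n g$ at the endpoints of~$J$ differ by at most $2\, b^n \sup|g|\; \E N_n(J)$.

Choose $j$ with $2b^j < 1$.
Let $Z$ be the finite set of points in $(0,1)$ that are sent to~$z$ by a composition of fewer than~$j$ of the injective maps $T$, $T\phi_0$, $T\phi_1$, the last one being omitted if $\theta_0 = 0$.
Almost surely, there is no~$n$ with $Y_n \in (0,1)$ and $TY_n \in Z$.
Consider a current interval~$I$ and a cut of one of its descendants during the next $j$ steps.
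The cut point~$z$ is the image of an interior point of the part of~$I$ that corresponds to this descendant.
Along the orbit of that point, each $\Psi_n$ acts as $\phi_0$ or~$\phi_1$, since the last exception would give $Y_n \in (0,1)$ and $TY_n \in Z$.
Hence the point lies in~$Z$, and distinct cuts give distinct points.

Call an interval short if its length is smaller than all gaps of~$Z$.
By the preceding paragraph, a short interval has at most two descendants after $j$ steps, and they are short by Lemma~\ref{l:derivative}.
Thus $N_n(J) \le 2^{\lceil n/j\rceil}$ for short~$J$.
Since $\cL^n g(z) = 0$ for $n \ge 1$, the lemma follows by dividing the interval between $x$ and~$z$ into finitely many short intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kneading}]
By~\eqref{e:G}, we have $G - G(z) = K\, 1_{(z,1)} + \cL G$, thus
\[
G - G(z) = K \sum_{k=0}^{n-1} \cL^k 1_{(z,1)} + \cL^n G \quad \mbox{for all}\ n \ge 1.
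\]
Lemma~\ref{l:laps} shows that $Q$ converges and that $G - G(z) = KQ$.
No constant function satisfies both equations in~\eqref{e:G}, hence $K \ne 0$.
This holds for all $\beta \in (0,1)$, and $K$ is a power series in~$\beta$ with bounded coefficients and constant term~$1$.
Therefore, $K > 0$, which proves~(\ref{i:k1}).

Let the threshold $z$ be optimal for~$\lambda$.
By Lemma~\ref{l:derivative}, the bounded function $V_\lambda'$ satisfies \eqref{e:G} almost everywhere.
These equations define a contraction of $L^\infty(0,1)$, thus $V_\lambda' = G$ almost everywhere.
By continuity, $V_\lambda(z) = R_\lambda(z) = A_\lambda(z)$, which gives $V_\lambda = V$ and $\lambda = m(z)$.
\end{proof}

Next, we consider $\rho = -1$, i.e., $Tx = 1-x$.
The state then alternates, and one has to learn whether the even or the odd times are good.
This is a variant, with the option of giving up, of Feldman's two-armed bandit~\cite{Fel1962}.
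Dropping the subscript~$\lambda$, we have $V(x) = \max\{A(x), \beta A(1{-}x), \beta^2 V(x)\}$ and $V \ge 0$, hence
\begin{equation} \label{e:flip}
V(x) = \max\{0, A(x), \beta A(1{-}x)\} \quad \mbox{and} \quad \beta^2 V \le R \le V.
\end{equation}
It follows that
\begin{equation} \label{e:lower}
V(x) \ge x - \lambda + \beta^2\, OV(x) \quad \mbox{and thus} \quad V(x) \ge \frac{x-\lambda}{1-\beta^2}.
\end{equation}

\begin{lemma} \label{l:trap}
Let $\rho = -1$, $\theta_0 > 0$, and $z \in (0,1)$ with $\ell(z) \ge \max\{u,d\}$.
Then there is $\lambda(z) \in [z,1)$ such that, for $\lambda = \lambda(z)$, the zero set of~$V_\lambda$ is $[1{-}z,z]$ and $\Delta_\lambda < 0$ on $(1{-}z,z)$.
The function $z \mapsto \lambda(z)$ is strictly increasing.
\end{lemma}

\begin{proof}
Let $\lambda = \lambda(z)$ be minimal with $V_\lambda(z) = 0$; we have $\lambda \ge z$ by~\eqref{e:lower}.
Approaching $\lambda$ from below in~\eqref{e:flip}, we see that $A(z) = 0$ or $A(1{-}z) = 0$.
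By convexity and~\eqref{e:flip}, the zero set of~$V$ is an interval~$I$ that is symmetric about~$\frac12$.
On~$I$, we have $R = 0$ and $\Delta = A \le 0$.
Since $\phi_0(\frac12), \phi_1(\frac12) \in [1{-}z,z] \subseteq I$, we get $A(\frac12) = \frac12 - \lambda < 0$.
The convex function~$A$ is therefore negative in the interior of~$I$, which shows that $I = [1{-}z,z]$.
In particular, $\lambda < 1$.
The last statement holds because the zero set of~$V_\lambda$ increases with~$\lambda$.
\end{proof}

In this situation, $Q$ is a sum over binary words.
We use it to show that playing at the low belief $1{-}z$ can be better than playing at the high belief~$z$.

\begin{proof}[Proof of Theorem~\ref{t:explicit}]
No threshold is optimal if and only if $\Delta_\lambda(x) > 0 > \Delta_\lambda(y)$ for some $x < y$.
This is an open condition in $(p_0,p_1)$, so we can assume that $\rho = -1$.
Since $t^2(1{-}t)$ decreases on $[\frac23,1]$, we have $2u < d$.
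Define $z$ by
\[
\frac{z}{1-z} = \zeta := e^d = \frac{1-\theta_0}{1-\theta_1},
\]
let $\lambda = \lambda(z)$, and suppose that some threshold is optimal for~$\lambda$.
It is at least~$z$ by Lemma~\ref{l:trap}.
If it were larger, then $V_\lambda = \beta^2 V_\lambda$, and thus $V_\lambda = 0$, slightly to the right of~$z$, contradicting the same lemma.
Hence $z$ is optimal.
As $G(z) = 0$, Theorem~\ref{t:kneading} shows that $V = V_\lambda$ is the primitive of $KQ$ that vanishes at~$z$.

We first compute~$Q$.
For a word $w \in \{0,1\}^*$ of length~$|w|$ with $j$ letters~$1$, let
\[
\begin{gathered}
\pi_s(w) := \theta_s^j (1{-}\theta_s)^{|w|-j}, \qquad S(w) := \log\frac{\pi_1(w)}{\pi_0(w)} = ju - (|w|{-}j)d, \\
h_w(x) := \big(\pi_1(w)\, x - \zeta\, \pi_0(w)(1{-}x)\big)^+.
\end{gathered}
\]
Then $Oh_w = h_{0w} + h_{1w}$, and $h_w$ has its corner at $\ell(x) = \ell(z) - S(w)$.
Let $\cW$ be the set of words all of whose suffixes $v$ satisfy $S(v) \le 0$.
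If $g$ vanishes on $(0,z]$, then $\phi_0(z) = \frac12$ implies that $\cL g = -\beta\, g \circ T$, which vanishes on $[1{-}z,1)$, and that $\cL^2 g = \beta^2 \big(\tO g - \tO g(z)\big) 1_{(z,1)}$.
Using left derivatives and Lemma~\ref{l:derivative}, we obtain
\[
\cL^2 h_w' = \beta^2 \sum_{i \in \{0,1\}:\, iw \in \cW} h_{iw}' \quad \mbox{for all}\ w \in \cW.
\]
For the empty word~$w$, we have $(1{-}z) h_w' = 1_{(z,1)}$.
With $\kappa := (1{-}z)K > 0$, this gives
\begin{equation} \label{e:hinges}
V = \kappa \sum_{w \in \cW} \beta^{2|w|} h_w \quad \mbox{on}\ [1{-}z,1].
\end{equation}
Moreover, $R = \beta^2 V$ on $[1{-}z,1]$ and $G = 1 + \beta^2 \tO G$ on $(z,1)$, so the monotone function~$G$ tends to $1/(1{-}\beta^2)$ at~$1$.
Letting $x \to 1$ in $G = KQ$, we arrive at
\begin{equation} \label{e:KQ}
\kappa\, (Q_1 + \zeta Q_0) = \frac{1}{1-\beta^2}, \quad \mbox{where}\ Q_s := \sum_{w \in \cW} \beta^{2|w|} \pi_s(w).
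\end{equation}

We now use \eqref{e:KQ} to bound $\kappa$ from below.
Fix $s \in \{0,1\}$, and let $(S_n)$ be the random walk from~$0$ with steps $u$ and~$-d$ of probabilities $\theta_s$ and $1{-}\theta_s$.
Its first $n$ steps form a word in~$\cW$ if and only if $S_n \le S_k$ for all $k \le n$.
Hence $1/Q_s = 1 - \E\beta^{2\tau}$, where $\tau := \inf\{n \ge 1 : S_n \le 0\}$ and $\beta^\infty := 0$.
We have $\E e^{-S_1} = 1$ for $s = 1$ and $\E e^{-S_1} = 1 + \frac{\eta^2}{\theta_1(1-\theta_1)}$ for $s = 0$.
Since
\[
\frac{\eta^2}{\theta_1(1-\theta_1)} < 1.92 \cdot 10^{-5} < 1 - \beta^2,
\]
the sequence $\beta^{2n} e^{-S_n}$ is a positive supermartingale, thus $\E(\beta^{2\tau} e^{-S_\tau};\, \tau < \infty) \le 1$.
Here $e^{-S_\tau} \ge 1$, and $\tau = 1$, $e^{-S_\tau} = \zeta$ if the first step is~$-d$.
Therefore,
\[
\frac{1}{Q_s} \ge \beta^2 (1{-}\theta_s)(\zeta{-}1) \ge \beta^2\eta, \qquad \kappa \ge \frac{\beta^2\eta}{(1+\zeta)(1-\beta^2)} > 49.
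\]

Finally, we compare the beliefs $z$ and $1{-}z$.
As $A(z) = R(z) = R(1{-}z) = 0$, \eqref{e:hinges} gives
\[
\Delta(1{-}z) = A(1{-}z) - A(z) = 1 - 2z + \beta\kappa \sum_{w \in \cW} \beta^{2|w|} \big(O(h_w \circ T)(1{-}z) - \beta\, Oh_w(z)\big).
\]
For $w \in \cW$ and $\pi_s = \pi_s(w)$, we have $\pi_1 \le \pi_0$ and
\[
\begin{aligned}
Oh_w(z) & = z\, \big(\eta\pi_1 - \theta_0(\pi_0{-}\pi_1)\big)^+, \\
O(h_w \circ T)(1{-}z) & = z\, \big(\eta\pi_1 - (1{-}\theta_1)(\pi_0{-}\pi_1)\big)^+.
\end{aligned}
\]
Since $1{-}\theta_1 < \theta_0$, all terms of the series are nonnegative.
We keep only the word $w = 10 \in \cW$.
For this word, $Oh_w(z) = 0$ because $2u < d$, and $O(h_w \circ T)(1{-}z) = z\eta(1{-}\theta_0)(1{-}\theta_1)$.
With $2z - 1 = z\eta/(1{-}\theta_0)$, we conclude that
\[
\Delta(1{-}z) \ge \frac{z\eta}{1-\theta_0} \big(\beta^5\kappa\, (1{-}\theta_0)^2(1{-}\theta_1) - 1\big) > 0,
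\]
as $\beta^5 \cdot 49 \cdot 0.09 \cdot 0.298 > 1.3$.
This contradicts the optimality of the threshold~$z$.
\end{proof}

\section{Oscillations of the optimal policy for weak signals} \label{s:weak}
To prove Theorem~\ref{t:many}, we magnify $V_\lambda$ near the right end of its zero set.
Fix $\theta \in (0,1)$, write $\bt := 1 - \theta$, and define operators on functions on~$\mathbb{R}$ by
\[
Uf(t) := f(t{+}\bt), \quad Df(t) := f(t{+}\theta), \quad P := \theta U + \bt D^{-1}, \quad P^* := \theta U^{-1} + \bt D.
\]
Thus $P$ is the transition operator of a centred random walk, and $P^*$ is that of its mirror image.
A \emph{profile} is a convex function $v : \mathbb{R} \to [0,\infty)$ such that
\[
v = 0 \ \ \mbox{on}\ (-\infty,0], \qquad v + 1 = \max\{Pv, P^*v\} \ \ \mbox{on}\ [0,\infty).
\]

\begin{proposition} \label{p:profile}
There is at most one profile, and every profile~$v$ is positive on $(0,\infty)$ and has the following properties.
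\begin{enumerate}[\upshape (i)]
\item \label{i:p1}
If $1/\theta \notin \mathbb{Z}$, then $P^*v(t) > Pv(t)$ for some $t > 0$.
\item \label{i:p2}
If $\theta$ is irrational, then $P^*v - Pv$ takes both signs on each interval $[t_0,\infty)$.
\end{enumerate}
\end{proposition}

For the proof, let $v$ be a profile.
The convex function $\max\{Pv,P^*v\}$ vanishes near~$-\infty$ and equals~$1$ at~$0$.
Hence it is at most~$1$ on $(-\infty,0]$ and larger than~$1$ on $(0,\infty)$, so that $v > 0$ on $(0,\infty)$.
The function $q(t) := t^2/(\theta\bt)$ satisfies $Pq = P^*q = q + 1$.
Setting
\[
e := q - v, \quad \mu := (P{-}1)e = v + 1 - Pv, \quad \mu^* := (P^*{-}1)e = v + 1 - P^*v,
\]
we have therefore
\begin{equation} \label{e:mu}
\mu, \mu^* \ge 0 \ \ \mbox{on}\ \mathbb{R}, \qquad \min\{\mu,\mu^*\} = 0 \ \ \mbox{on}\ [0,\infty).
\end{equation}
Let $k(y) := \big(\min\{\bt(y{+}\theta), \theta(\bt{-}y)\}\big)^+$, and
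\[
Cf(t) := \int k(y) f(t{+}y)\, dy, \qquad C^*f(t) := \int k(y) f(t{-}y)\, dy.
\]
Then $(P{-}1)f = Cf''$ and $(P^*{-}1)f = C^*f''$ in the sense of distributions.

\begin{lemma} \label{l:asymptotic}
The ratio $e(t)/t$ has a finite limit as $t \to \infty$.
\end{lemma}

\begin{proof}
Since $Cv'' = Pv - v \le 1$, the positive measure $v''$ has uniformly bounded mass on the intervals $[t,t{+}1]$.
By Taylor's formula, $Ce(t) = e(t{+}y_0) \int k + O(1)$, where $y_0$ is the barycentre of~$k$.
As $(Ce)'' = \mu \ge 0$, the function $Ce$ is convex, and $e(t)/t$ has a limit in $(-\infty,\infty]$.

Suppose that the limit is infinite.
For large~$M$, the function $e(t) - Mt$ then attains its minimum over $[-1,\infty)$ on a compact subset of $(0,\infty)$.
Let $t$ be the largest point of this set.
By~\eqref{e:mu}, the value at~$t$ is a weighted mean of a value at a point in $[-1,t)$ and a value at a point larger than~$t$, which is impossible.
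\end{proof}

The next lemma uses the identity
\begin{equation} \label{e:operators}
\theta\, U^{-1} (1 - U)^2 = \bt D\, (P - 1) + (1 - \theta U)(P^* - 1),
\end{equation}
in which both sides expand to $\theta(U + U^{-1} - 2)$.
Let $\Gamma$ be the closure of $\mathbb{Z} + \theta\mathbb{Z}$.

\begin{lemma} \label{l:rigid}
If one of $\mu, \mu^*$ vanishes near~$+\infty$, then so does the other, and $e$ agrees with an affine function at all sufficiently large points of~$\Gamma$.
\end{lemma}

\begin{proof}
We have $C^*\mu = C^*Ce'' = C\mu^*$, and $\mu,\mu^*$ are continuous and nonnegative.
This gives the first statement, and \eqref{e:operators} shows that $(1{-}U)^2 e = 0$ near~$+\infty$.
A continuous function with $f = Uf = Pf$ near~$+\infty$ has eventually the periods $\bt$ and~$\theta$, so it is eventually constant on~$\Gamma$.
We apply this to $(1{-}U)e$ and then, on~$\Gamma$, to the difference between $e$ and a suitable linear function.
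\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:profile}]
Let $v,\tilde{v}$ be profiles.
By Lemma~\ref{l:asymptotic}, there is $a \in \mathbb{R}$ with $v(t) - \tilde{v}(t{+}a) = o(t)$.
For $a' > a$, the function $f(t) := v(t) - \tilde{v}(t{+}a')$ vanishes near~$-\infty$ and tends to~$-\infty$ at~$+\infty$.
Suppose that its maximum is positive, and let $t$ be the largest point where it is attained.
Then $t > 0$, and \eqref{e:mu} for $v$ and~$\tilde{v}$ gives $f(t) \le Pf(t)$ or $f(t) \le P^*f(t)$, which is impossible.
Letting $a' \to a$, we get $v(t) \le \tilde{v}(t{+}a)$ for all~$t$, and equality holds by symmetry.
Both profiles have the zero set $(-\infty,0]$, thus $a = 0$ and $v = \tilde{v}$.

Let now $\theta$ be irrational, so that $\Gamma = \mathbb{R}$, and suppose that (\ref{i:p2}) fails.
Since $P^*v - Pv = \mu - \mu^*$, one of $\mu,\mu^*$ vanishes near~$+\infty$ by~\eqref{e:mu}.
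By Lemma~\ref{l:rigid}, there is an affine function~$l$ such that $f := e - l$, $\mu$ and~$\mu^*$ all vanish near~$+\infty$.
On such functions, power series in~$U$ are pointwise finite sums, and \eqref{e:operators} yields
\[
\theta f = U(1 - U)^{-2}\, \bt D\mu + U(1 - \theta U)(1 - U)^{-2} \mu^*.
\]
Both series have nonnegative coefficients, hence $f \ge 0$ on~$\mathbb{R}$.
If $t \ge 0$ and $f(t) = 0$, then $Pf(t) = 0$ or $P^*f(t) = 0$ by~\eqref{e:mu}, thus $f(t{-}\theta) = 0$ or $f(t{-}\bt) = 0$.
Starting from large~$t$, we find in this way a negative zero of~$f$ in each of the uncountably many cosets of $\mathbb{Z} + \theta\mathbb{Z}$.
But $f = q - l$ on $(-\infty,0]$, and this function has at most two zeros.
This proves~(\ref{i:p2}), and also (\ref{i:p1}) for irrational~$\theta$.

It remains to consider $\theta = j/n$ in lowest terms with $j \ge 2$, where $\Gamma = \frac1n\mathbb{Z}$.
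If (\ref{i:p1}) fails, then $\mu = 0$ on $[0,\infty)$.
By Lemma~\ref{l:rigid}, $e$ is affine on~$\Gamma$ near~$+\infty$, and the equation $e = Pe$ on $[0,\infty)$ extends this, by downward induction, to $\Gamma \cap [-\theta,\infty)$.
However, $e$ equals the strictly convex function~$q$ at the $j{+}1 \ge 3$ points of $\Gamma \cap [-\theta,0]$, a contradiction.
\end{proof}

We now show that the profile exists and describes the bandit.
Consider any sequence of parameters with $\rho = -1$, $0 < \theta_0 < \theta_1$, and
\begin{equation} \label{e:sequence}
\theta_0 \to \theta, \quad \theta_1 \to \theta, \quad \beta \to 1.
\end{equation}
Then $\delta := u + d \to 0$, $u/\delta \to \bt$ and $d/\delta \to \theta$.
Let $x(s) := \ell^{-1}(s\delta)$, so that $x(-s) = 1 - x(s)$ and $x(s) = \frac12 + \frac{s\delta}{4} + o(\delta)$, locally uniformly in~$s$.

\begin{lemma} \label{l:limit}
A profile~$v$ exists.
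Let $L \ge 1$, $\lambda = \lambda(x(L))$ as in Lemma~\ref{l:trap}, and $t > 0$ with $P^*v(t) \ne Pv(t)$.
Then, eventually along the sequence~\eqref{e:sequence},
\[
\operatorname{sign} \Delta_\lambda\big(x(-L{-}t)\big) = \operatorname{sign}\big(P^*v(t) - Pv(t)\big).
\]
\end{lemma}

\begin{proof}
Let $c := \lambda - \frac12 > 0$.
By~\eqref{e:lower}, we have $\beta^2\theta_0 V(\phi_1(x)) \le V(x) + c$ for $x \ge \frac12$.
Since $V(\frac12) = 0$ and $V$ is nondecreasing on $[\frac12,1]$, the ratio $V(x(s))/c$ remains bounded for each fixed $s \ge 0$.
By~\eqref{e:flip}, the same is true for $s < 0$.

If $c/\delta$ were bounded along a subsequence, then $x(s) - \lambda \ge c$ would eventually hold along it for some fixed~$s$.
By~\eqref{e:lower}, this would give $V(x(s))/c \ge 1/(1{-}\beta^2) \to \infty$.
Hence $\delta/c \to 0$, and $(x(s) - \lambda)/c \to -1$ for all~$s$.

The convex functions $s \mapsto V(\frac12 + \frac{s\delta}{4})/c$ are locally uniformly bounded.
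Therefore, each subsequence has a further subsequence along which $V(x(L{+}t))/c$ converges locally uniformly on $[-L,\infty)$ to a convex function $v(t)$.
This function vanishes on $[-L,0]$, and we extend it by zero to~$\mathbb{R}$.
From~\eqref{e:Bellman} and $\beta^2 V \le R \le V$, we obtain for all $t \ge 0$ that
\begin{equation} \label{e:limits}
\frac{A(x(L{+}t))}{c} \to Pv(t) - 1, \qquad \frac{A(x(-L{-}t))}{c} \to P^*v(t) - 1.
\end{equation}
For $x > x(L)$, we have $V(x) > 0$ and thus $V(x) = \max\{A(x), \beta A(1{-}x)\}$.
Hence $v + 1 = \max\{Pv,P^*v\}$ on $(0,\infty)$ and, by continuity, at~$0$.
So $v$ is a profile.
By uniqueness, it does not depend on~$L$ or on the subsequence, and \eqref{e:limits} holds along the whole sequence.

Let $x = x(L{+}t)$ with $t > 0$, and recall that $\Delta(1{-}x) = A(1{-}x) - \beta V(x)$.
If $P^*v(t) < Pv(t)$, then eventually $A(1{-}x) < \beta A(x) \le \beta V(x)$.
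If $P^*v(t) > Pv(t)$, then $P^*v(t) - 1 = v(t) > 0$, so eventually $A(1{-}x) > \max\{0,A(x)\}$.
By~\eqref{e:flip}, this implies that $A(1{-}x) > \beta V(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:many}]
Each assertion follows from finitely many strict inequalities for values of~$\Delta$, and these persist under small changes of $p_0,p_1$.
It is thus sufficient to prove the assertions for $\rho = -1$, eventually along each sequence~\eqref{e:sequence}.

Take $L = 1$ and $t$ as in Proposition~\ref{p:profile}~(\ref{i:p1}).
By Lemmas~\ref{l:limit} and~\ref{l:trap}, we have eventually $\Delta_\lambda(x(-1{-}t)) > 0 > \Delta_\lambda(\frac12)$, which proves~(\ref{i:m1}).

If $\theta$ is irrational, then Proposition~\ref{p:profile}~(\ref{i:p2}) provides $0 < t_0 < t_1 < \cdots < t_N$ at which the signs of $P^*v - Pv$ alternate.
Lemma~\ref{l:limit} with $L = 1$ gives~(\ref{i:m2}).
For~(\ref{i:m3}), we apply this lemma to the pairs $(L_j,t_j)$, where $L_j := 1 + t_N - t_j$.
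The belief $x(-L_j{-}t_j)$ does not depend on~$j$, the numbers $\lambda_j := \lambda(x(L_j))$ are strictly decreasing by Lemma~\ref{l:trap}, and the signs of $\Delta_{\lambda_j}$ at this belief alternate.
As $N \ge 2$, one of these sign changes goes from negative to positive with increasing~$\lambda$, so the bandit is not indexable.
\end{proof}

\section{Indexability for one-sided errors and for moderate correlation} \label{s:index}
We return to arbitrary $\rho < 0$.
For a threshold $z \in (0,1)$, let $G$ and~$F$ be as in~\eqref{e:G}, and set
\[
H := 1 + \tO F - F.
\]
By Theorem~\ref{t:kneading}, both $G$ and~$F$ are nondecreasing.
We first reduce Theorem~\ref{t:index} to a lower bound for~$H$.

\begin{lemma} \label{l:criterion}
If there is $c > 0$ such that $H \ge c$ on $(0,1)$ for all $z \in (0,1)$, then the conclusion of Theorem~\ref{t:index} holds.
\end{lemma}

\begin{proof}
Let $V$ and $m(z)$ be as in Theorem~\ref{t:kneading}, $R := \beta\, V \circ T$ and $A(x) := x - m(z) + OR(x)$.
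Then $V$, $R$ and $A$ agree at~$z$, and $R' = F$, $A' = 1 + \tO F$ almost everywhere.
Hence $V = R$ on $[0,z]$, $V = A$ on $[z,1]$, and $(A{-}R)' = H \ge c$.
Therefore, $V$ solves \eqref{e:Bellman} for $\lambda = m(z)$, and
\begin{equation} \label{e:crossing}
\Delta_{m(z)}(z) = 0, \qquad (x-z)\, \Delta_{m(z)}(x) \ge c\, (x-z)^2 \quad \mbox{for all}\ x \in [0,1].
\end{equation}
In particular, $m$ is injective on $(0,1)$.
It is bounded because $|G| \le 1/(1{-}b)$.

Let $z_n \to z \in [0,1]$ and $m(z_n) \to \lambda$.
Then \eqref{e:crossing} holds with $\lambda$ in place of~$m(z)$.
If $0 < z < 1$, then $\lambda = m(z)$ by Theorem~\ref{t:kneading}~(\ref{i:k2}).
If $z \in \{0,1\}$, then $\lambda = z$, since $\Delta_\lambda(z) = z - \lambda$ at these two points.
Thus $m$ extends to an increasing homeomorphism of $[0,1]$ satisfying~\eqref{e:crossing}, which settles all $\lambda \in [0,1]$.
For $\lambda < 0$, we have $\Delta_\lambda(x) \ge x - \lambda > 0$ by Jensen's inequality.
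For $\lambda > 1$, we have $V_\lambda = 0$ and $\Delta_\lambda(x) = x - \lambda < 0$.
\end{proof}

\begin{lemma} \label{l:right}
If $G \ge c > 0$ on $(z,1)$, then $H \ge (1{-}b^2)\,c$ on $(z,1)$.
\end{lemma}

\begin{proof}
For $x > z$, we have $H(x) = G(x) + b\, G(Tx)$, which is at least~$c$ if $Tx > z$.
If $Tx \le z$, then $T^2x$ lies between $Tx$ and~$x$, thus $G(Tx) = -b\, G(T^2x) \ge -b\, G(x)$.
\end{proof}

\begin{proposition} \label{p:onesided}
If $\theta_0 = 0$, then $H \ge 1 - b$ on $(0,1)$.
\end{proposition}

\begin{proof}
Write $\phi = \phi_0$.
Since $\Psi(x) = \max\{\phi x, Y\}$, we have
\[
\tO F(x) = F(\phi x) + B(x), \quad \mbox{with}\ B(x) := \theta_1 \int_{\phi x}^1 \big(F(y) - F(\phi x)\big)\, dy.
\]
As $F$ is nondecreasing, $B$ is nonnegative and nonincreasing.
Let
\[
\omega := \sup_{0<x<1} \big(G(x) - G(\phi x)\big).
\]
By monotonicity, $G$ increases by at most~$\omega$ on each interval of length at most~$d$.
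Since $T$ does not increase lengths, $F(x) - F(\phi x) \le b\,\omega$ for all~$x$.
By~\eqref{e:G},
\[
G(x) - G(\phi x) = \begin{cases} F(x) - F(\phi x) & \mbox{if}\ x \le z, \\ 1 + B(x) & \mbox{if}\ \phi x \le z < x, \\ F(\phi x) - F(\phi^2 x) + B(x) - B(\phi x) & \mbox{if}\ z < \phi x. \end{cases}
\]
Hence $\omega \le \max\{b\,\omega, 1 + B(z)\}$, that is, $\omega \le 1 + B(z)$.
For $x \le z$, it follows that
\[
H(x) = 1 + B(x) - \big(F(x) - F(\phi x)\big) \ge 1 + B(z) - b\,\omega \ge 1 - b.
\]

Let now $x > z$ and $y := T\phi x$, so that $G(x) = 1 + B(x) - b\, G(y)$.
We claim that $G(y) \le G(x)$, which is clear if $y \le x$.
If $y > x$, then $T\phi y \ge x$ because $T\phi$ does not increase lengths, thus
\[
G(y) - G(x) = B(y) - B(x) + b\, \big(G(y) - G(T\phi y)\big) \le b\, \big(G(y) - G(x)\big).
\]
This proves the claim.
Consequently, $G \ge 1/(1{+}b)$ on $(z,1)$, and Lemma~\ref{l:right} gives $H \ge 1 - b$ on this interval.
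\end{proof}

\begin{proposition} \label{p:golden}
If $b^2 + b < 1$, then $H \ge 1 - b - b^2$ on $(0,1)$.
\end{proposition}

\begin{proof}
By~\eqref{e:G}, we have $\inf G \ge -b \sup G$ and $\sup G \le 1 - b \inf G$.
Hence $G \le 1/(1{-}b^2)$, and
\[
1 + \tO F \ge c := 1 - \frac{b}{1-b^2} > 0 \quad \mbox{on}\ (0,1).
\]
In particular, $G \ge c$ on $(z,1)$, and Lemma~\ref{l:right} gives the desired bound there.
Let $x \le z$.
If $Tx > z$, then $F(x) = -b\, G(Tx) < 0$.
If $Tx \le z$, then the whole $T$-orbit of~$x$ lies between $x$ and~$Tx$, hence in $(0,z]$, and $F(x) = G(x) = 0$.
In both cases, $H(x) \ge c \ge 1 - b - b^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:index}]
Combine Lemma~\ref{l:criterion} with Propositions~\ref{p:onesided} and~\ref{p:golden}.
\end{proof}

\end{document}
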